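\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\df}{def}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title{Rigid graphs in $\ell_1$ normed spaces of every dimension}
\author{Claude}
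\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitson and Power conjectured that a graph is rigid in a non-Euclidean $d$-dimensional $\ell_q$ space exactly when it contains $d$ edge-disjoint spanning trees. We prove this for $q=1$ and every $d$. The same characterisation holds in every $d$-dimensional subspace of $\ell_1$, and we determine the largest rank of the rigidity operator of every graph in these spaces. Rigidity is not a generic property for polyhedral norms. We overcome this by showing that rigidity of a graph in $\ell_1^d$ is equivalent to a generic rigidity problem on a complex torus, which we then solve. The proof also gives a randomised polynomial-time algorithm for constructing rigid placements in $\ell_1^d$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

All graphs will be finite and simple, and $X$ will denote a real normed space of finite dimension $d\geq 1$. A \emph{placement} of a graph $G=(V,E)$ is a point $p\in X^V$, and its edge lengths are recorded by the \emph{rigidity map} $f_G(p)=(\|p_v-p_w\|)_{vw\in E}$. The placement is \emph{locally rigid} if all nearby placements with the same edge lengths are images of $p$ under isometries of $X$. It is \emph{well-positioned} if $f_G$ has a derivative $df_G(p)$, called the \emph{rigidity operator}. A well-positioned placement is \emph{infinitesimally rigid} if each element of $\ker df_G(p)$ is induced by an infinitesimal isometry of $X$. We say that $G$ is \emph{rigid in $X$} if it has such a placement.

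Dewar showed that this first-order notion has the intended geometric meaning, however irregular the norm may be.

\begin{theorem}[{\cite[Corollary 3.10]{dewar}}]\label{t:dewar}
In any finite-dimensional normed space, a well-positioned infinitesimally rigid placement has a neighbourhood consisting of locally rigid placements.
\end{theorem}

This leaves the question of which graphs are rigid. For a partition $\cP$ of $V$, let $e(\cP)$ be the number of edges that join different parts. The elements of $X^V$ that are constant on each part form a space of dimension $d|\cP|$, on which $df_G(p)$ imposes at most $e(\cP)$ conditions. Hence
\begin{equation}\label{e:upper}
\rank df_G(p)\ \leq\ r_d(G):=\min_{\cP}\big\{e(\cP)+d(|V|-|\cP|)\big\}.
\end{equation}
By theorems of Tutte and Nash-Williams \cite{tutte,nw61,nw64}, we have $r_d(G)=d(|V|-1)$ if and only if $G$ contains $d$ edge-disjoint spanning trees, and $r_d(G)=|E|$ if and only if $E$ is a union of $d$ forests. If $X$ has finitely many linear isometries, then its infinitesimal isometries are the translations. In that case every rigid graph contains $d$ edge-disjoint spanning trees.

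\subsection{Spanning trees as a sufficient condition}

Kitson and Power \cite{kp} proved the converse for the planes $\ell_q^2$ with $1\leq q\leq\infty$ and $q\neq2$, and conjectured its analogue in higher dimensions; see also \cite[Section 6]{ck} and \cite[Section 2.2]{st}. The planar theorem was extended to polyhedral norms by Kitson \cite{kitson}, and to all non-Euclidean norms by Dewar \cite{planes}.

For $d\geq3$, Dewar, Kitson and Nixon \cite{dkn} verified the conjecture for several families of graphs when $1<q<\infty$, and Dewar and Kitson \cite{dk} characterised the rigid graphs of certain cylindrical spaces. Complete graphs on at least $2d$ vertices are known to be rigid in $\ell_\infty^d$ \cite{poly}. To our knowledge, the rigid graphs have not previously been characterised for any polyhedral norm of dimension greater than two.

Polyhedral norms present a particular difficulty. In $\ell_1^d$, a placement orders the vertices in $d$ ways, one for each coordinate, and the rigidity operator depends only on these orders. There are thus finitely many rigidity operators, each occurring on an open set, and their ranks can be very different. For instance, if all $d$ orders agree then the rank is at most $|V|-1$. Perturbing a well-positioned placement achieves nothing, so one has to find the right orders.

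\subsection{Summary of results}

We shall prove that the bound \eqref{e:upper} is always attained. Below, $\ell_1$ is the space of absolutely summable real sequences. Its finite-dimensional subspaces include $\ell_1^d$, every space whose dual unit ball is a zonotope, and spaces whose norms fail to be differentiable on a dense set.

\begin{theorem}\label{t:rank}
Let $X$ be a $d$-dimensional subspace of $\ell_1$. Then every graph $G$ has a well-positioned placement $p$ in $X$ with $\rank df_G(p)=r_d(G)$.
\end{theorem}

\begin{theorem}\label{t:main}
Let $X$ be a $d$-dimensional subspace of $\ell_1$, for example $X=\ell_1^d$. Then the following are equivalent for any graph $G$:
\begin{enumerate}[(i)]
\item $G$ is rigid in $X$.
\item $G$ has a non-empty open set of locally rigid placements in $X$.
\item $G$ contains $d$ edge-disjoint spanning trees.
\end{enumerate}
\end{theorem}

The proof has three steps. In Section \ref{s:signs} we show that the signs in the rigidity operator of $\ell_1^d$ can be replaced by the rational functions $(a_v+a_w)/(a_v-a_w)$ without changing the largest rank. This restores genericity. The new operator is the logarithmic derivative of a map into a complex torus, and in Section \ref{s:torus} we use this to bound its nullity by a quantity that involves only one coordinate. In Section \ref{s:ineq} we bound that quantity combinatorially. We deduce the two theorems and some consequences in Section \ref{s:results}, and discuss other polyhedral norms in Section \ref{s:end}.

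\section{Replacing signs by rational functions}\label{s:signs}

For a finite set $V$, take variables $y_{vw}=-y_{wv}$ indexed by the pairs of distinct elements of $V$. We shall substitute two kinds of values for them:
\[
\sigma_{vw}(x):=\sgn(x_v-x_w),\qquad c_{vw}(a):=\frac{a_v+a_w}{a_v-a_w}.
\]
Here $x\in\R^V$ has distinct entries, and $a$ lies in the set $M$ of points of $\C^V$ with distinct non-zero entries. Values of the first kind are limits of values of the second:
\begin{equation}\label{e:limit}
c\big((s^{x_v})_{v\in V}\big)\longrightarrow\sigma(x)\qquad\text{as } s\to\infty.
\end{equation}

\begin{definition}
A \emph{forest polynomial} on $V$ is a complex linear combination of monomials $\prod_{vw\in F}y_{vw}$, where $F$ ranges over the oriented edge sets of forests on $V$.
\end{definition}

The next lemma is a close relative of the identities for sums over linear extensions found by Greene \cite{greene} and by Boussicault, F\'eray, Lascoux and Reiner \cite{bflr}. We give a direct proof.

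\begin{lemma}\label{l:forest}
Let $\Delta$ be a forest polynomial on $V$. If $\Delta(\sigma(x))=0$ for every $x\in\R^V$ with distinct entries, then $\Delta(c(a))=0$ for every $a\in M$.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being trivial. Fix distinct $v,w\in V$ and write $\Delta=\Delta_0+y_{vw}\Delta_1$, where $\Delta_0$ and $\Delta_1$ do not involve $y_{vw}$. Let $\bar\Delta_1$ be obtained from $\Delta_1$ by replacing the subscript $v$ with $w$. Contracting an edge of a forest leaves a forest, so $\bar\Delta_1$ is a forest polynomial on $V-v$.

Any $x\in\R^{V-v}$ with distinct entries can be extended by putting $x_v$ just above $x_w$, or just below it. The two extensions give the same signs except at $vw$, and subtracting the two values of $\Delta$ shows that $\bar\Delta_1(\sigma(x))=0$. By induction, $\bar\Delta_1(c(a))$ vanishes identically.

The restriction of $(a_v-a_w)\Delta(c(a))$ to the hyperplane $a_v=a_w$ is $2a_w\bar\Delta_1(c(a))=0$. Let $D$ be the product of the differences $a_v-a_w$ over all unordered pairs. It follows that $D\cdot\Delta(c(a))$, which is a polynomial of degree at most $\deg D$, is divisible by every factor of $D$. Thus $\Delta(c(a))$ is constant, and the constant is zero by \eqref{e:limit}.
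\end{proof}

Given a graph $G=(V,E)$ and $d$ arrays $y^1,\dots,y^d$ as above, define
\[
R(y^1,\dots,y^d):(\C^V)^d\to\C^E,\qquad (u^1,\dots,u^d)\mapsto\Big(\sum_{i=1}^d y^i_{vw}(u^i_v-u^i_w)\Big)_{vw\in E}.
\]
If $p$ is a placement in $\ell_1^d$ and each of its coordinate vectors $p^i\in\R^V$ has distinct entries, then $p$ is well-positioned and $df_G(p)$ has the same matrix as $R(\sigma(p^1),\dots,\sigma(p^d))$. For $\ba=(a^1,\dots,a^d)\in M^d$ we write $R_{\ba}:=R(c(a^1),\dots,c(a^d))$.

\begin{proposition}\label{p:transfer}
The largest rank of $df_G(p)$ over the well-positioned placements in $\ell_1^d$ equals the largest rank of $R_{\ba}$ over $\ba\in M^d$.
\end{proposition}

\begin{proof}
A small perturbation of a well-positioned placement does not change its rigidity operator, so we need only consider coordinate vectors with distinct entries. The first maximum is then at most the second by \eqref{e:limit}.

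Conversely, take a non-zero minor of $R_{\ba}$. Regard it as a polynomial in $y^i$, with the other arrays fixed, and expand it along the columns that belong to $u^i$. The coefficient of $\prod_{e\in F}y^i_e$ has as a factor a minor of the oriented incidence matrix of $G$ with row set $F$. This factor vanishes unless $F$ is a forest, so we have a forest polynomial. By Lemma \ref{l:forest}, we may replace $c(a^i)$ by some $\sigma(p^i)$ and keep the minor non-zero. Do this for $i=1,\dots,d$ in turn.
\end{proof}

\section{Reduction to a single coordinate}\label{s:torus}

\subsection{Motion spaces}

From now on vertices are positive integers, and $\F:=\C(a_1,a_2,\dots)$ is the field of rational functions with one indeterminate for each possible vertex. We regard $c_{vw}$ as an element of $\F$. The induction in Section \ref{s:ineq} will require some groups of vertices to move together.

\begin{definition}
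A \emph{body graph} is a graph $G=(V,E)$ with a partition of $V$ into \emph{bodies}, such that no edge has both ends in one body. An ordinary graph is a body graph whose bodies are single vertices. A \emph{motion} is a function $u:V\to\F$ that is constant on each body, taken modulo the constant functions. A \emph{motion space} is an $\F$-linear space of motions.
\end{definition}

Let $K$ be a motion space. Each pair of distinct vertices defines an $\F$-linear functional
\[
\pi_{vw}=\pi_{wv}:K\to\F,\qquad u\mapsto c_{vw}(u_v-u_w).
\]
For a set $F$ of pairs, let $\rho_K(F)$ be the dimension over $\C$ of the $\C$-linear span of $\{\pi_e:e\in F\}$. A \emph{relation} of $K$ is a vector $\omega\in\C^E$ with $\sum_e\omega_e\pi_e=0$ on $K$. The \emph{defect} of $K$ is
\[
\df K:=d\dim_{\F}K-\rho_K(E).
\]
Note that the two terms are dimensions over different fields. Dimensions of motion spaces will always be taken over $\F$, and spans of functionals over $\C$.

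\subsection{Bounding the nullity}

The proof of the next result combines two classical ideas. The first is that the fibres of a Gauss map are linear \cite{gh}, which was used in rigidity theory by Gortler, Healy and Thurston \cite{ght} and underlies the approach of Sugiyama and Tanigawa \cite{st}. The second is that linear relations between logarithmic differentials are defined over $\mathbb{Q}$, as in \cite{ax}. The conclusion is a toric counterpart of results on sums of subvarieties of abelian varieties \cite[Chapter 8]{debarre}. Products of subvarieties of a torus were previously applied to rigidity by Bernstein \cite{bernstein}.

\begin{proposition}\label{p:torus}
For every graph $G$ there exist a motion space $K$ and a point $\ba\in M^d$ with $\dim\ker R_{\ba}\leq d+\df K$.
\end{proposition}

\begin{proof}
For each edge $vw$ define a nowhere zero function on $M^d$ by
\[
g_{vw}(\ba):=\prod_{i=1}^d\frac{(a^i_v-a^i_w)^2}{a^i_va^i_w}.
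\]
In the local coordinates $\log a^i_v$, the derivative of $(\log g_e)_{e\in E}$ is $R=R_{\ba}$. All orthogonal complements below refer to the standard bilinear forms.

Let $\cI$ be the set of pairs $(\ba,\omega)\in M^d\times\C^E$ such that $R_{\ba}$ has the largest possible rank and $R_{\ba}^T\omega=0$. It is a vector bundle over a Zariski open subset of $M^d$, and hence a smooth irreducible variety. For $(\ba,\omega)\in\cI$, let $\Omega$ be the Hessian of $\sum_e\omega_e\log g_e$ in the coordinates $\log a^i_v$, and put $N:=\ker\Omega$. This function is a sum of functions of the individual $a^i$, so
\[
N=N_1\oplus\dots\oplus N_d\qquad\text{with } N_i\subseteq\C^V.
\]

Every tangent vector $(u,\eta)$ of $\cI$ satisfies $\Omega u+R^T\eta=0$. As $\cI$ is a vector bundle with fibre $\ker R^T$, every $u$ occurs in a tangent vector, and every solution of this equation is tangent. In particular $\im\Omega\subseteq\im R^T$. Since $\Omega$ is symmetric, we obtain $\ker R\subseteq N$. With $\Pi:=R(N)$, this gives
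\begin{equation}\label{e:nullity}
\dim\ker R=\sum_{i=1}^d\dim N_i-\dim\Pi.
\end{equation}

Let $\phi:\cI\to\C^E$ be the projection $(\ba,\omega)\mapsto\omega$. Its derivative has kernel $N\times\{0\}$ and image $\{\eta:R^T\eta\in N^\perp\}=\Pi^\perp$. Let $\cI^\circ$ be the connected Zariski open set on which $d\phi$ has its largest rank. We claim that $\Pi$ is the same at all points of $\cI^\circ$.

Let $\Gamma$ be a connected component of a fibre of $\phi|_{\cI^\circ}$. By the constant rank theorem, $\Gamma$ is a smooth variety with tangent spaces $N\times\{0\}$, and the image of $d\phi$ is constant along $\Gamma$. Hence $\Pi$ is constant along $\Gamma$, and
\[
\Pi^\perp=\Big\{\eta\in\C^E:\ \sum_e\eta_e\,\frac{dg_e}{g_e}=0\text{ on }\Gamma\Big\}.
\]
Choose a smooth projective compactification $\bar\Gamma$ of $\Gamma$. Taking residues, each $\eta\in\Pi^\perp$ satisfies $\sum_e\eta_e\operatorname{ord}_D(g_e)=0$ for every prime divisor $D$ of $\bar\Gamma$. Conversely, the solution space of these equations is spanned by integer vectors $\eta$. For such a vector, $\prod_e g_e^{\eta_e}$ has no zeros or poles on $\bar\Gamma$ and is therefore constant, so $\eta\in\Pi^\perp$. Thus $\Pi$ is defined over $\mathbb{Q}$. There are only countably many such subspaces, and $\Pi$ varies continuously on the connected set $\cI^\circ$. This proves the claim.

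Let $K$ be the space of motions $u$ with $\sum_e\eta_e\pi_e(u)=0$ for all $\eta\in\Pi^\perp$. Then $\rho_K(E)\leq\dim\Pi$. For all $a$ in a non-empty Zariski open subset of $M$, the complex space
\[
\big\{u\in\C^V:\ (c_{vw}(a)(u_v-u_w))_{vw\in E}\in\Pi\big\}
\]
has dimension $\dim K+1$, the extra dimension coming from the constants. Choose $(\ba,\omega)\in\cI^\circ$ with every $a^i$ in this subset. As $R(N_i)\subseteq\Pi$, we have $\dim N_i\leq\dim K+1$ for each $i$, and the result follows from \eqref{e:nullity}.
\end{proof}

\section{An inequality for motion spaces}\label{s:ineq}

\subsection{Blocks and M\"obius motions}

A \emph{block} of a body graph $G$ is a non-empty union of bodies. For a block $P$, let $b(P)$ be its number of bodies, let $G[P]=(P,E[P])$ be the induced body graph, and put
\[
\delta(P):=d(b(P)-1)-|E[P]|.
\]
Every partition $\cP$ of $V$ into blocks satisfies
\begin{equation}\label{e:partition}
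d(|\cP|-1)-e(\cP)=\delta(V)-\sum_{P\in\cP}\delta(P).
\end{equation}
Let $\theta(G)$ be the maximum of $-1$ and of the values of \eqref{e:partition} over all partitions into at least two blocks. Our aim in this section is the following.

\begin{theorem}\label{t:ineq}
Every non-zero motion space $K$ of a body graph $G$ satisfies $\df K\leq\theta(G)$.
\end{theorem}

Only the bound $\df K\leq\max\{0,\theta(G)\}$ is needed for rigidity, but the induction relies on the case $\theta(G)=-1$.

For a block $P$, let $K|_P$ be the restriction of $K$ to $P$, regarded as a motion space of $G[P]$. Let $K_P\subseteq K$ consist of the motions that are constant on $P$. Then $\dim K=\dim K|_P+\dim K_P$. The functionals $\pi_e$ with $e\in E[P]$ vanish on $K_P$, so $\rho_K(E)\geq\rho_K(E[P])+\rho_{K_P}(E)$. Hence
\begin{equation}\label{e:subadd}
\df K\leq\df K|_P+\df K_P.
\end{equation}

The delicate cases of the theorem come from infinitesimal M\"obius transformations. Let $A$ be a set of at least three vertices. We call a motion $u$ \emph{M\"obius on $A$} if there are $\alpha,\beta,\kappa\in\F$ with
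\[
u_w=\alpha a_w+\beta/a_w+\kappa\qquad\text{for all } w\in A.
\]
Any values at three vertices are interpolated by a unique triple $(\alpha,\beta,\kappa)$. In particular, $\alpha$ and $\beta$ depend linearly on $u$.

\begin{lemma}\label{l:mobius}
A motion $u$ is M\"obius on $A$ if and only if there are elements $h_w\in\F$ with $\pi_{ww'}(u)=h_w+h_{w'}$ for all distinct $w,w'\in A$. In this case $h_w=\alpha a_w-\beta/a_w$.
\end{lemma}

\begin{proof}
If $u$ is M\"obius on $A$, then
\[
\pi_{ww'}(u)=(a_w+a_{w'})\Big(\alpha-\frac{\beta}{a_wa_{w'}}\Big)=\Big(\alpha a_w-\frac{\beta}{a_w}\Big)+\Big(\alpha a_{w'}-\frac{\beta}{a_{w'}}\Big).
\]
For the converse, subtract a M\"obius function so that $u$ vanishes at three vertices $w_1,w_2,w_3\in A$. Then $h$ also vanishes at these vertices. Any other $w\in A$ satisfies $c_{ww_1}u_w=h_w=c_{ww_2}u_w$, and so $u_w=0$.
\end{proof}

\begin{example}
Let $G$ be the complete graph on $m\geq3$ vertices, and let $K$ be the $2$-dimensional space of motions that are M\"obius on $V$. The functionals $\pi_e$ have the same span as the $m$ independent functionals $h_w$, so $\df K=2d-m$. Theorem \ref{t:ineq} therefore holds with equality for $m=2d$ and for $m=2d+1$.
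\end{example}

\subsection{A minimal counterexample}

Suppose that Theorem \ref{t:ineq} is false. For the rest of this section, fix a counterexample $(G,K)$ chosen by the following criteria, in order of priority:
\begin{enumerate}[(a)]
\item the number $n$ of bodies is as small as possible;
\item $|V|$ is as small as possible;
\item $\df K-\delta(V)$ is as large as possible;
\item $|E|$ is as small as possible.
\end{enumerate}
The integer in (c) is at most $\binom{|V|}{2}$, so this choice can be made. Write $\rho=\rho_K$ and $\theta=\theta(G)$, and note that $\df K\geq\theta+1\geq0$.

For a block $P$, let $G/P$ be the body graph obtained by making $P$ a single body and deleting $E[P]$. Clearly $\theta(G/P)\leq\theta$.

\begin{lemma}\label{l:blocks}
Let $P$ be a block with $b(P)\geq2$.
\begin{enumerate}[(i)]
\item Every non-zero subspace of $K_P$ has defect at most $\theta$.
\item $K|_P\neq0$ and $\df K|_P\geq0$.
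\end{enumerate}
\end{lemma}

\begin{proof}
A subspace of $K_P$ is a motion space of $G/P$ with the same defect, so (i) follows from (a). In particular $K_P\neq K$, that is, $K|_P\neq0$. If $K_P=0$ then $\df K_P=0$, and otherwise $\df K_P\leq\theta$. In both cases $\df K_P\leq\df K$, so (ii) follows from \eqref{e:subadd}.
\end{proof}

We shall modify $G$ in several ways, all covered by one lemma. An \emph{enlargement} is a body graph $G^+=(V^+,E^+)$ obtained from $G$ by adding edges and at most one vertex, together with a linear extension of the motions in $K$ to $V^+$. We require that
\[
\rho(E^+)\leq\rho(E)+1,
\]
and that a new vertex is a body by itself and has at most one neighbour in each body. A block $U$ of $G^+$ is \emph{admissible} if it has at most $n$ bodies and at most $|V|$ vertices, the restriction $K\to K|_U$ is injective, and $\rho(E^+[U])\leq\rho(E)$. We use a superscript $+$ for quantities computed in $G^+$.

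\begin{lemma}\label{l:enlarge}
Let $U$ be an admissible block of an enlargement. Then:
\begin{enumerate}[(i)]
\item $\delta^+(P)\geq0$ for every block $P\subsetneq U$.
\item $\delta^+(U)\geq\delta(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose otherwise, and let $P\subsetneq U$ be a minimal block with $\delta^+(P)<0$. Then $\theta(G^+[P])=-1$ by \eqref{e:partition}. The condition on a new vertex ensures that $P$ contains at least two bodies of $G$, so $K|_P\neq0$ by Lemma \ref{l:blocks}(ii). As $P$ has fewer than $n$ bodies, (a) gives $\df^+K|_P\leq-1$.

If $K_P=0$, then $\df^+K|_P\geq d\dim K-\rho(E^+[U])\geq\df K\geq0$, a contradiction. If $K_P\neq0$, then $\df^+K_P\leq\df K_P\leq\theta$ by Lemma \ref{l:blocks}(i) applied to $P\cap V$. Using \eqref{e:subadd} in $G^+$, we obtain
\[
\df K-1\leq\df^+K\leq-1+\theta,
\]
which is again a contradiction.

(ii) By (i) and \eqref{e:partition}, $\theta(G^+[U])=\max\{-1,\delta^+(U)\}$. The case $G^+=G$, $U=V$ gives $\theta=\max\{-1,\delta(V)\}$. Admissibility gives $\df^+K|_U\geq\df K$. So if $\delta^+(U)<\delta(V)$, then $(G^+[U],K|_U)$ is a counterexample that contradicts (a), (b) or (c).
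\end{proof}

We record the consequences for $G$ itself. We have
\begin{equation}\label{e:deflower}
\df K\geq\max\{0,\delta(V)+1\}.
\end{equation}
Moreover, Lemma \ref{l:enlarge}(i), \eqref{e:partition} and (a) show that for every block $P\neq V$,
\begin{equation}\label{e:proper}
\delta(P)\geq0,\quad\text{and every motion space of $G[P]$ has defect at most $\delta(P)$.}
\end{equation}

\begin{lemma}\label{l:basic}
Every edge lies in the support of a relation of $K$, and $G$ has no isolated vertex. Furthermore, $n\geq3$, and for each vertex $v$ the restriction of $K$ to $V-v$ is injective.
\end{lemma}

\begin{proof}
Deleting an edge that occurs in no relation increases both $\df K$ and $\delta(V)$ by one, and increases $\theta$ by at most one. This would contradict (d).

An isolated vertex in a body with other vertices could be deleted, contradicting (b). If an isolated vertex $v$ is a body, then \eqref{e:proper} gives $\df K\leq d+\delta(V-v)=\delta(V)$, contradicting \eqref{e:deflower}.

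The functions $c_e$ have distinct poles and so are linearly independent over $\C$. If $K$ contained the indicator function of a body, every relation would therefore vanish on the edges leaving that body. By the first two statements this is impossible. The remaining two statements follow.
\end{proof}

\subsection{Tame vertices}

For a vertex $v$, let $G-v$ be the body graph obtained by deleting $v$ and its edges. Let $K^v$ be the space of all motions $u$ of $G-v$ that satisfy $\sum_e\omega_e\pi_e(u)=0$ for every relation $\omega$ of $K$ supported on $E(G-v)$. This space contains the restriction of $K$, and its relations are exactly those just mentioned. Its defining equations do not involve $a_v$.

\begin{definition}
A vertex $v$ is \emph{tame} if $\df K^v<\df K+d$.
\end{definition}

\begin{lemma}\label{l:low}
Every vertex of degree at most $d$ is tame. If $\{v\}$ is a body and $v$ has degree at most $2d$, then $v$ is tame.
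\end{lemma}

\begin{proof}
Let $v$ have degree $k$. If $\{v\}$ is a body, then \eqref{e:deflower} and \eqref{e:proper} give
\begin{equation}\label{e:single}
\df K^v\leq\delta(V-v)=\delta(V)+k-d\leq\df K+k-d-1.
\end{equation}
Otherwise $G-v$ has $n$ bodies and fewer vertices than $G$, and $K^v\neq0$. Then (b) gives $\df K^v\leq\theta(G-v)\leq\theta+k\leq\df K+k-1$.
\end{proof}

The next lemma is the central step. We write $N(v)$ for the set of neighbours of $v$, and $N[v]:=N(v)\cup\{v\}$.

\begin{lemma}\label{l:tame}
Let $v$ be a tame vertex of degree $k$. Then:
\begin{enumerate}[(i)]
\item $\{v\}$ is a body.
\item Every motion in $K$ is M\"obius on $N[v]$.
\item For $w\in N(v)$, the functional $\pi_{vw}$ is not in the span of $\{\pi_{xy}:x,y\in V-v\}$.
\item $k\geq d+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d\dim K^v=\df K^v+\rho(E(G-v))<d(\dim K+1)$. By Lemma \ref{l:basic}, restriction is therefore an isomorphism from $K$ to $K^v$. Put $t:=a_v$, and let $\F_0$ be the field generated over $\C$ by the other indeterminates, so that $\F=\F_0(t)$. As $K^v$ is defined over $\F_0$, the space $K$ has a basis of motions $u$ with $u_w\in\F_0$ for all $w\neq v$. Fix a member $u$ of this basis and write $u_v=\tau(t)\in\F_0(t)$.

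For a relation $\omega$ of $K$, the equation $\sum_e\omega_e\pi_e(u)=0$ reads
\begin{equation}\label{e:local}
\tau(t)S_\omega(t)=b_\omega+\sum_{w\in N(v)}\omega_{vw}u_w\frac{t+a_w}{t-a_w},
\qquad\text{where}\quad
S_\omega(t):=\sum_{w\in N(v)}\omega_{vw}\frac{t+a_w}{t-a_w}
\end{equation}
and $b_\omega\in\F_0$. For each $w\in N(v)$ there is a relation with $\omega_{vw}\neq0$. Comparing the poles at $t=a_w$ shows that $\tau$ is regular there, and that
\begin{equation}\label{e:interpolate}
\tau(a_w)=u_w\qquad\text{for all } w\in N(v).
\end{equation}

(i) If the body of $v$ has another vertex, then $\tau\in\F_0$, and \eqref{e:interpolate} gives $u_w=u_v$ for each neighbour $w$. As this holds for the whole basis, it contradicts Lemma \ref{l:blocks}(ii).

(ii) Since $\dim K^v=\dim K$, inequality \eqref{e:single} becomes
\begin{equation}\label{e:drop}
\rho(E)-\rho(E(G-v))\leq k-d-1.
\end{equation}
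The restrictions of the relations to the edges at $v$ form a space of dimension $k-\rho(E)+\rho(E(G-v))$, which is at least $d+1\geq2$. In particular $|N[v]|\geq3$.

We now locate the poles of $\tau$ on the projective line over the algebraic closure of $\F_0$. Away from the points $a_w$, the right side of \eqref{e:local} is regular. So a pole of $\tau$ of order $m$ is a zero of order at least $m$ of every $S_\omega$.

Suppose that $t_0\neq0,\infty$ is a pole, and put $z_w:=(t_0+a_w)/(t_0-a_w)$ for $w\in N(v)$. These $k$ elements satisfy two independent linear equations with complex coefficients. Hence the field generated by $t_0$ and the $z_w$ has transcendence degree at most $k-1$ over $\C$. This is impossible, as it contains the $k$ indeterminates $a_w=t_0(z_w-1)/(z_w+1)$.

Next take a relation that is non-zero on some edge at $v$. In the expansion of $S_\omega$ at $\infty$, the coefficient of $t^{-1}$ is $2\sum_w\omega_{vw}a_w\neq0$. In the expansion at $0$, the coefficient of $t$ is $-2\sum_w\omega_{vw}/a_w\neq0$. Thus $\tau$ has at most simple poles at $0$ and $\infty$, and so $\tau(t)=\alpha t+\beta/t+\kappa$ with $\alpha,\beta,\kappa\in\F_0$. By \eqref{e:interpolate}, $u$ is M\"obius on $N[v]$. This extends to all of $K$ by linearity.

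(iii) By Lemma \ref{l:blocks}(ii), some member $u$ of the basis has $(\alpha,\beta)\neq(0,0)$. By Lemma \ref{l:mobius}, $\pi_{vw}(u)$ differs from $\alpha t-\beta/t$ by an element of $\F_0$, so it is not in $\F_0$. On the other hand, $\pi_{xy}(u)\in\F_0$ for all $x,y\in V-v$.

(iv) By (iii), the left side of \eqref{e:drop} is positive.
\end{proof}

For a tame vertex $v$, we now regard the coefficients $\alpha,\beta$ on $N[v]$ as linear functionals on $K$, and likewise $h_w=\alpha a_w-\beta/a_w$.

\begin{lemma}\label{l:clique}
If $v$ is tame, then $A:=N[v]$ is a clique. Furthermore, the functionals $h_w$ with $w\in A$ form a basis for the span of $\{\pi_e:e\in E[A]\}$.
\end{lemma}

\begin{proof}
Let $k$ be the degree of $v$, and let $P$ be the union of the bodies that meet $A$. We first show that $\alpha$ and $\beta$ are linearly independent over $\F$.

Choose $u\in K$ with $(\alpha(u),\beta(u))\neq(0,0)$. If $\sum_{w\in A}\eta_wh_w=0$ for some non-zero $\eta\in\C^A$, then
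\[
\frac{\alpha(u)}{\beta(u)}=\frac{\sum_w\eta_w/a_w}{\sum_w\eta_wa_w}.
\]
The right side has a pole along $a_w=0$ exactly when $\eta_w\neq0$. So all such vectors $\eta$ have the same support, and they span a space of dimension at most one. It follows that the $k$ functionals $\pi_{vw}=h_v+h_w$ span a space of dimension at least $k-1\geq d+1$. Since $\df K|_P\geq0$, we obtain $\dim K|_P\geq2$. An element of $K|_P$ is determined by $\alpha$ and $\beta$, so these are independent. Consequently the functionals $h_w$ are linearly independent over $\C$.

If two vertices $w,w'\in A$ shared a body, then $u_w=u_{w'}$ for all $u\in K$, which gives $\beta=a_wa_{w'}\alpha$. Hence the vertices of $A$ lie in distinct bodies, and edges may be added between them.

Suppose that no two neighbours of $v$ are adjacent, and form $G^+$ by joining all pairs of them. This is an enlargement, because adjoining $h_v$ to the span of $\{\pi_e:e\in E\}$ yields every $h_w$ with $w\in A$. The block $U=V-v$ is admissible by Lemmas \ref{l:basic} and \ref{l:tame}(iii). However, $\delta^+(U)-\delta(V)=k-d-\binom{k}{2}<0$, contrary to Lemma \ref{l:enlarge}(ii).

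Thus $v$ lies in a triangle, and so $\{\pi_e:e\in E[A]\}$ has the same span as $\{h_w:w\in A\}$. Adding a missing edge inside $A$ would leave $\rho(E)$ unchanged and decrease $\delta(V)$. This contradicts Lemma \ref{l:enlarge}(ii) with $U=V$, so $A$ is a clique.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{t:ineq}]
We derive a contradiction in four steps. By Lemmas \ref{l:low} and \ref{l:tame}(i), every vertex that shares its body with another vertex has degree at least $d+1$. It follows, using Lemma \ref{l:low} again, that a body with no tame vertex meets at least $2d+1$ edges.

\emph{Step 1: there is a tame vertex.} Let $m$ be the least number of edges meeting a body. Applying \eqref{e:proper} to the complement of such a body gives $|E|\leq d(n-2)+m$. Since $nm\leq2|E|$ and $n\geq3$, we have $m\leq2d$. So this body contains a tame vertex.

Fix a tame vertex $v$ whose degree $k$ is as large as possible, and put $A:=N[v]$.

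\emph{Step 2: every tame vertex lies in $A$.} Suppose that $v'\notin A$ is tame. Form $G^+$ by adding a new vertex $z$ adjacent to all of $A$. Extend each $u\in K$ by $u_z:=\alpha a_z+\beta/a_z+\kappa$, using its coefficients on $A$. Then $\pi_{zw}=h_z+h_w$ for $w\in A$. By Lemma \ref{l:clique}, adding the new edges to any edge set containing $E[A]$ increases $\rho$ by at most one. So $G^+$ is an enlargement. For $U:=V^+-v'$, Lemma \ref{l:tame}(iii) gives
\[
\rho(E^+[U])\leq\rho(E(G-v'))+1\leq\rho(E).
\]
By Lemma \ref{l:basic}, $U$ is admissible. But $\delta^+(U)-\delta(V)=\deg v'-(k+1)<0$, contrary to Lemma \ref{l:enlarge}(ii).

\emph{Step 3: $V=A$.} Suppose that $x\in V\setminus A$. We shall contradict Step 2 by showing that $x$ is tame. Let $B$ be the body of $x$, and let $P$ be the union of the bodies of $G-x$ that meet $A$.

We claim that every block $Q$ of $G-x$ disjoint from $P$ meets at least $d\,b(Q)$ edges of $G-x$. The number of these edges is
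\[
\sum_{w\in Q}\deg_Gw-|E[Q\cup\{x\}]|.
\]
Since $A$ meets more than one body, $Q\cup B$ is a proper block of $G$, and \eqref{e:proper} applies to it. If $B-x$ is not one of the bodies of $Q$, then the sum is at least $(2d+1)b(Q)$ and the subtracted term is at most $d\,b(Q)$. If $B-x$ is one of the bodies of $Q$, then the sum is at least $(2d+1)b(Q)-d$ and the subtracted term is at most $d\,b(Q)-d$. The claim holds in both cases.

Now let $\cP$ be a partition of $V-x$ into at least two blocks, one of which contains $P$, and let $Q$ be the union of the others. By \eqref{e:proper}, each of these other blocks $Q'$ induces at most $d(b(Q')-1)$ edges. The claim therefore gives $e(\cP)\geq d(|\cP|-1)$, and so $\theta((G-x)/P)\leq0$. As $(G-x)/P$ has fewer than $n$ bodies, we have $\df(K^x)_P\leq0$.

The space $K^x$ has the same relations on $E[A]$ as $K$. By Lemma \ref{l:clique}, these relations say precisely that $(\pi_{ww'}(u))_{ww'\in E[A]}$ has the form $(h_w+h_{w'})$. So every motion in $K^x$ is M\"obius on $A$ by Lemma \ref{l:mobius}, and $\dim K^x|_P\leq2$. From \eqref{e:subadd} and Lemma \ref{l:tame}(iv) we obtain
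\[
\df K^x\leq\df K^x|_P\leq2d-|A|<d\leq\df K+d.
\]
Thus $x$ is tame, as required.

\emph{Step 4: the complete graph.} We now know that $G$ is a complete graph with $n\geq3$ single-vertex bodies, that $\dim K\leq2$, and that $\rho(E)=n$. Hence $0\leq\df K\leq2d-n$, and so
\[
\delta(V)=\tfrac12(n-1)(2d-n)\geq2d-n\geq\df K.
\]
This contradicts \eqref{e:deflower}.
\end{proof}

\section{Results for subspaces of \texorpdfstring{$\ell_1$}{l1}}\label{s:results}

\subsection{Characterising rigid graphs}

\begin{proof}[Proof of Theorem \ref{t:rank}]
By Proposition \ref{p:torus} and Theorem \ref{t:ineq}, some $R_{\ba}$ has nullity at most
\[
d+\max\{0,\theta(G)\}=d|V|-r_d(G).
\]
By Proposition \ref{p:transfer} and \eqref{e:upper}, there is a placement $p$ in $\ell_1^d$ whose coordinate vectors have distinct entries and whose rigidity operator has rank $r_d(G)$.

Now let $X$ be any $d$-dimensional subspace of $\ell_1$. Its norm has the form $\|x\|=\sum_j|\lambda_j(x)|$, for an absolutely summable family of non-zero linear functionals that span $X^*$. Use $d$ independent members of this family as coordinates on $X$. After changing signs, we may assume that the first non-zero coefficient of each $\lambda_j$ is positive. Let $\mu_i$ be the sum of those $\lambda_j$ whose first non-zero coefficient is the $i$th. The coefficient matrix of $\mu_1,\dots,\mu_d$ is triangular with positive diagonal, so these functionals form a basis of $X^*$.

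Define a placement in $X$ by $p_v(\varepsilon):=(\varepsilon p^1_v,\varepsilon^2p^2_v,\dots,\varepsilon^dp^d_v)$. For each edge $vw$ and each $j$, the expression $\lambda_j(p_v(\varepsilon)-p_w(\varepsilon))$ is a non-zero polynomial in $\varepsilon$. So for all but countably many $\varepsilon>0$, none of these expressions vanishes. For such $\varepsilon$, dominated convergence shows that $p(\varepsilon)$ is well-positioned, and that the derivative of the norm at $p_v(\varepsilon)-p_w(\varepsilon)$ is
\[
\sum_j\sgn\big(\lambda_j(p_v(\varepsilon)-p_w(\varepsilon))\big)\lambda_j.
\]
As $\varepsilon\to0$, this tends to $\sum_i\sigma_{vw}(p^i)\mu_i$. The limiting operator is the rigidity operator of $p$ in $\ell_1^d$, composed with the isomorphism $(\mu_1,\dots,\mu_d)$ at each vertex. It has rank $r_d(G)$. By lower semicontinuity of the rank and \eqref{e:upper}, so does $df_G(p(\varepsilon))$ when $\varepsilon$ is small.
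\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first check that $X$ has finitely many linear isometries. The complete graph on $2d$ vertices contains $d$ edge-disjoint spanning trees. By Theorem \ref{t:rank}, it has a well-positioned placement at which the kernel of the rigidity operator consists of the translations. The derivative of a convex function is continuous on the dense set where it exists, so we may assume that this placement affinely spans $X$. An infinitesimal isometry is an affine map whose restriction to the placement lies in the kernel, and so it is a translation. Thus the compact group of linear isometries is finite.

A graph is therefore rigid in $X$ exactly when some rigidity operator has rank $d(|V|-1)$. The equivalence of (i) and (iii) now follows from Theorem \ref{t:rank} and \eqref{e:upper}. Theorem \ref{t:dewar} shows that (i) implies (ii).

Suppose that (ii) holds and (iii) fails. Then some partition $\cP$ has $e(\cP)<m:=d(|\cP|-1)$. Start from a placement in the given open set, fix one part, and translate the others independently by small vectors. The lengths of the edges between parts define a continuous map from a closed $m$-dimensional cube to $\R^{e(\cP)}$. By local rigidity and the finiteness of the linear isometry group, its fibres are discrete, and hence finite. However, a continuous map from an $m$-dimensional cube to a Euclidean space of smaller dimension has an infinite fibre \cite[Theorem VI 7]{hw}.
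\end{proof}

\subsection{Edge lengths and cuts}

Theorem \ref{t:rank} also determines the least dimension in which the $\ell_1$ edge lengths of a graph can be varied independently. The \emph{cut vector} of a set $S\subseteq V$ is the indicator vector of the edges with exactly one end in $S$.

\begin{corollary}
The following are equivalent for any graph $G=(V,E)$:
\begin{enumerate}[(i)]
\item $E$ is a union of $d$ forests.
\item The set of edge length vectors of placements of $G$ in $\ell_1^d$ has non-empty interior in $\R^E$.
\item There are $d$ chains of subsets of $V$ whose cut vectors together span $\R^E$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each statement holds exactly when some rigidity operator in $\ell_1^d$ has rank $|E|$. For (i) this follows from Theorem \ref{t:rank} and \eqref{e:upper}. For (ii) it holds because $f_G$ is piecewise linear. For (iii), we may assume that the chains are maximal. The columns of $df_G(p)$ that belong to the $i$th coordinate have the same span as the cut vectors of the chain of sets $\{v:p^i_v\geq s\}$, $s\in\R$, and every maximal chain arises in this way.
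\end{proof}

\subsection{Finding rigid placements}

Although there are $(|V|!)^d$ ways to choose the coordinate orders, the proof allows them to be found one vertex at a time.

\begin{corollary}
There is a randomised polynomial-time algorithm which, given $G$ and $d\leq|V|$, finds a well-positioned placement $p:V\to\{1,\dots,|V|\}^d$ in $\ell_1^d$ with $\rank df_G(p)=r_d(G)$.
\end{corollary}

\begin{proof}
Start with the matrix $R_{\ba}$ in the indeterminates $a^i_v$, which has rank $r_d(G)$. We build each of the $d$ orders from the top down. Suppose that $S$ is the set of vertices not yet placed in the $i$th order. Placing $v\in S$ next means replacing $c_{vw}(a^i)$ by $1$ for all $w\in S-v$.

Some choice of $v$ preserves the rank. Indeed, take a non-zero minor of size $r_d(G)$, and give the indeterminates of the other coordinates values that keep it non-zero. It is then a forest polynomial on $S$ evaluated at $c(a^i)$. By Lemma \ref{l:forest}, it is non-zero at the signs of some order of $S$. By \eqref{e:limit} applied to $S-v$, the top vertex $v$ of that order is a suitable choice.

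At each stage we therefore select a vertex that gives the largest rank. This takes at most $d|V|^2$ rank computations. After clearing denominators, all minors have polynomially bounded degree. By the Schwartz--Zippel lemma, each rank can be found with exponentially small error probability by substituting random integers with polynomially many digits.
\end{proof}

\section{Closing remarks}\label{s:end}

The polyhedral norms that satisfy the conclusion of Theorem \ref{t:rank} are dense among all norms on $\R^d$. To see this, take any polyhedral norm $\|\cdot\|$, and choose coordinates so that it agrees with a linear functional $\lambda$ near the first basis vector. For every $s>0$, the proof of Theorem \ref{t:rank} applies to $\|\cdot\|+s\|\cdot\|_1$, with $\mu_1(x)=\lambda(x)+sx_1$ and $\mu_i(x)=sx_i$ for $i>1$.

Our method does not cover every polyhedral norm, and in particular it does not cover $\ell_\infty^d$ for $d\geq3$. There the derivative of the norm is not a linear combination of signs of linear functionals, so the argument of Section \ref{s:signs} is unavailable. The following question, which goes back to the work of Kitson and Power \cite{kp,kitson}, is left open.

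\begin{question}
Is every graph with $d$ edge-disjoint spanning trees rigid in every $d$-dimensional polyhedral normed space?
\end{question}

It would also be interesting to characterise global rigidity in $\ell_1^d$, for which necessary conditions are given in \cite{poly}. Lemma \ref{l:forest} transfers the non-vanishing of a single minor from $R_{\ba}$ to an $\ell_1$ placement. Global rigidity involves many competing choices of coordinate orders at once, and appears to need a further idea.

\end{document}
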